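\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Gsh}{\Gamma_{\mathrm{shock}}}
\newcommand{\Gso}{\Gamma_{\mathrm{sonic}}}
\newcommand{\Gw}{\Gamma_{\mathrm{wedge}}}
\newcommand{\tGsh}{\tilde\Gamma_{\mathrm{shock}}}
\newcommand{\tGso}{\tilde\Gamma_{\mathrm{sonic}}}
\newcommand{\tphi}{\tilde\phi}
\DeclareMathOperator{\dv}{div}

\title{Non-existence of Regular Shock Reflection by a Non-symmetric Wedge for All Wedge Angles in Potential Flow}
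\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the self-similar reflection of a plane shock by a convex wedge in potential flow. Chen and Feldman constructed regular solutions when the wedge is symmetric about the direction of the flow. Hu showed that a non-symmetric wedge has no regular solution if its vertex angle is close enough to $\pi$.

We prove non-existence for every non-symmetric wedge. The vertex angle and the strength of the shock are arbitrary, the reflection on each face may be supersonic or subsonic, and the pressure law is any increasing convex one. No assumption is made on the shape of the curved shock, or on the velocity at the corner. For a symmetric wedge we show that the same class contains at most one solution.

The proof compares a solution with its mirror image in the direction of the flow. The comparison gives a linear lower bound at the corner, which is incompatible with the vanishing of the velocity there.
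\end{abstract}

\section{Introduction}

Regular reflection of a plane shock by a symmetric wedge was constructed for potential flow in \cite{CF,CFbook}. In these solutions the non-uniform part of the flow is subsonic, and the corner of the wedge is a stagnation point. Hu \cite{Hu} asked whether such solutions survive when the wedge is tilted. He proved that they do not when the wedge is close to a half-plane, with a threshold depending on the gas and on the incident shock. His proof is a perturbation of normal reflection. As far as we know, it is the only non-existence theorem for the non-symmetric problem.

In this paper we settle the question for all angles: \emph{a regular solution can exist only if the wedge is symmetric} (Theorem \ref{thm:main}), and it is then unique (Theorem \ref{thm:unique}). This section sets up the free boundary problem, recalls the known results, and states the theorems.

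\subsection{The Potential Flow Equation}

We assume that the pressure satisfies
\begin{equation}\label{pressure}
p\in C^\infty(0,\infty),\qquad p'>0,\qquad p''\ge 0 .
\end{equation}
This includes $p=\kappa\rho^\gamma$ for all $\gamma\ge1$. The sound speed $c$ and the enthalpy $h$ are given by $c^2=p'(\rho)$ and $h'(\rho)=c^2/\rho$. Thus $c$ is a nondecreasing function of $\rho$.

A self-similar flow has velocity potential $t\phi(z)$, where $z=(\xi,\eta)=x/t$. We write
\[
\varphi=\phi-\tfrac12|z|^2,\qquad V=(u,v)=\nabla\phi,\qquad U=\nabla\varphi=V-z .
\]
Conservation of mass and the Bernoulli law are
\begin{gather}
\dv(\rho U)+2\rho=0,\label{mass}\\
h(\rho)+\varphi+\tfrac12|U|^2=h_0 .\label{bern}
\end{gather}
For smooth solutions, \eqref{mass} is equivalent to
\begin{equation}\label{eq}
a_{ij}\phi_{ij}=0,\qquad a_{ij}=c^2\delta_{ij}-U_iU_j .
\end{equation}
This equation is elliptic where the flow is \emph{subsonic}, that is, where $|U|<c$. A \emph{uniform state} is a solution with $\phi$ affine.

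The incident shock is the line $\xi=X$. Ahead of it is State (0), with $\phi_0=0$, density $\rho_0$ and $h_0=h(\rho_0)$. Behind it is State (I), with density $\rho_1>\rho_0$ and
\[
\phi_1=u_1(\xi-X),\qquad V_1=(u_1,0),\qquad X>u_1>0 .
\]

Let $\ee(\vartheta)=(\cos\vartheta,\sin\vartheta)$. The wedge has vertex angle $\pi-2\sigma$, and its axis makes the angle $\delta$ with the flow:
\begin{equation}\label{angles}
\begin{gathered}
W=\{r\ee(\vartheta): r\ge0,\ -\theta_-\le\vartheta\le\theta_+\},\qquad \theta_\pm=\tfrac\pi2-\sigma\mp\delta,\\
0<\sigma<\tfrac\pi2,\qquad 0\le\delta<\tfrac\pi2-\sigma .
\end{gathered}
\end{equation}
Its corner is $\MC=0$ and its interior is $W^\circ$. The faces have directions $T_\pm=\ee(\pm\theta_\pm)$, and their unit normals pointing into $W$ are $N_\pm=(\sin\theta_\pm,\mp\cos\theta_\pm)$. Hence
\[
W=\{z: z\cdot N_\pm\ge0\},\qquad V_1\cdot N_\pm=u_1\sin\theta_\pm>0 .
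\]
The range considered in \cite{Hu} is $\delta\le\sigma$. If $\delta>\sigma$, the incident shock runs along the lower face before it reaches the corner, and the regular reflection on that face is part of the initial data. We include this case.

\subsection{Shocks and Sonic Circles}\label{sec:shocks}

Across a shock with normal $\nu$ and with State (I) on one side, the Rankine--Hugoniot (RH) conditions are
\begin{equation}\label{RH}
\phi=\phi_1,\qquad \rho U\cdot\nu=\rho_1U_1\cdot\nu .
\end{equation}
Suppose that $\rho>\rho_1$. Then $V\ne V_1$ by \eqref{bern}, and $V-V_1$ is normal to the shock. Put
\begin{equation}\label{mnw}
m=|V-V_1|,\qquad n=\frac{V-V_1}{m},\qquad w=(z-V_1)\cdot n .
\end{equation}
By \eqref{RH} and \eqref{bern}, $\rho(w-m)=\rho_1w$ and $2(h-h_1)=w^2-(w-m)^2$. So $w>m>0$, and with $y=\log(\rho/\rho_1)$ we get
\begin{equation}\label{hug}
w^2=\frac{2(h-h_1)}{1-e^{-2y}},\qquad m=M(h):=\Big(2(h-h_1)\frac{\rho-\rho_1}{\rho+\rho_1}\Big)^{1/2}.
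\end{equation}
Since $dh/dy=c^2$ is nondecreasing, so is $(h-h_1)/y$, and $c_1^2y\le h-h_1\le c^2y$. We obtain three standard facts:
\begin{gather}
\text{$\rho$ and $m$ are smooth, strictly increasing functions of $w$};\label{mono}\\
w-m<c,\qquad w>c_1;\label{lax}\\
0<(h-h_1)\frac{M'(h)}{M(h)}=\frac12+\frac{h-h_1}{2c^2\sinh y}<1 .\label{Mprime}
\end{gather}

\emph{State} (II$_\pm$) is a uniform state $\phi_2^\pm$, with density $\rho_2^\pm>\rho_1$ and velocity $V_2^\pm=q_\pm T_\pm$. It satisfies \eqref{RH} along the line $S^\pm=\{\phi_2^\pm=\phi_1\}$, and this line passes through the reflection point $P^\pm=(X/\cos\theta_\pm)T_\pm$. When $\theta_-=\pi/2$ there is no point $P^-$, and State (II$_-$) is the normally reflected state, with $q_-=0$. There may be several such states (weak and strong), and we allow any of them. We write $m_\pm,n_\pm,w_\pm$ for the quantities \eqref{mnw} on $S^\pm$.

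At $P^\pm$ we have $U_2\cdot n=m-w<0$, and hence $U_1\cdot U_2>0$. Moreover $U_2$ is parallel to $T$, and $U_1\cdot T=u_1\cos\theta-X/\cos\theta$ has the sign of $-\cos\theta$. It follows that
\begin{equation}\label{signs}
n_\pm\cdot T_\pm\ \text{ and }\ q_\pm=u_1\cos\theta_\pm+m_\pm n_\pm\cdot T_\pm\quad\text{have the sign of }\cos\theta_\pm .
\end{equation}
Since $n_\pm\cdot N_\pm<0$, we can write $n_\pm=\ee(\beta_\pm)$ with
\begin{equation}\label{betas}
\theta_+<\beta_+<\theta_++\tfrac\pi2,\qquad \pi-\theta_-<\beta_-<2\pi-\theta_- .
\end{equation}
By \eqref{signs}, $\beta_->\pi$ if $\delta<\sigma$, and $\beta_-\le\pi$ if $\delta\ge\sigma$.

The reflection on the upper face is \emph{supersonic} if $\phi_2^+<\phi_1$ at the point $V_2^++c_2^+T_+$. In that case we call this point $A^+$, put $\vartheta_+=\beta_+-\arccos\big((w_+-m_+)/c_2^+\big)\in(\theta_+,\beta_+)$, and define
\begin{align*}
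\Gso^+&=\{V_2^++c_2^+\ee(\vartheta):\theta_+\le\vartheta\le\vartheta_+\},\\
\Delta^+&=\{V_2^++t\ee(\vartheta):\theta_+<\vartheta<\vartheta_+,\ t>c_2^+\}\cap\{\phi_2^+<\phi_1\}.
\end{align*}
The sonic arc $\Gso^+$ runs from $A^+$ to a point $J^+\in S^+$, and $\Delta^+$ is the region occupied by State (II$_+$). If the reflection is not supersonic, we set $A^+=J^+=P^+$, $\Gso^+=\{P^+\}$ and $\Delta^+=\emptyset$.

The objects $A^-,J^-,\Gso^-,\Delta^-$ are defined by the mirror image of this construction. For $\delta\ge\sigma$ the lower reflection is always supersonic, and the configuration requires $q_-+c_2^->0$, so that $A^-$ lies on the face. Finally, $\Gw^\pm$ is the open segment from $\MC$ to $A^\pm$, and $\Gw$, $\Gso$ are the unions of the upper and lower parts.

\subsection{The Symmetric Case and Related Results}\label{sec:sym}

Let $\delta=0$ and $p=\kappa\rho^\gamma$ with $\gamma>1$. State (II) exists when $\theta_+$ is at least the detachment angle $\theta_{\rm d}$. Chen and Feldman \cite{CF,CFbook} constructed a solution, even in $\eta$, for every $\theta_+\in(\theta_{\rm c},\pi/2)$. Here $\theta_{\rm c}\in[\theta_{\rm d},\pi/2)$, and $\theta_{\rm c}=\theta_{\rm d}$ if $u_1\le c_1$. This solution has all the properties in Definition \ref{def:reg} below; see \cite[Section 3]{CFXu} for a summary.

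Chen, Feldman and Xiang proved that its shock is convex \cite{CFXc}. They also obtained uniqueness among \emph{admissible} solutions, which are assumed to be symmetric and to satisfy certain monotonicity conditions. We refer to the statement in \cite{CFXu}; a full version is listed as a 2026 preprint in \cite{CFGX}. Elling \cite{Estrong} excluded reflections with the strong State (II).

Loss of regularity at a convex corner is also known for Lighthill's diffraction problem \cite{CFHX}, and for steady subsonic flow around bodies with protruding corners \cite{Ecorner}.

\subsection{Regular Solutions and the Main Results}

\begin{definition}\label{def:reg}
A \emph{regular solution} consists of States (II$_\pm$), an open arc $\Gsh$ from $J^+$ to $J^-$, and a function $\phi$, with the following properties.
\begin{description}
\item[Configuration.] $\Gsh$ is $C^1$ up to its ends and does not meet $W\cup\overline{\Delta^+}\cup\overline{\Delta^-}$. Together with $\Gso$, $\Gw$ and $\MC$ it forms a Jordan curve, whose interior $\Omega$ is disjoint from $W$ and $\Delta^\pm$.
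\item[Equation.] Let $\Omega'=\Omega\cup\Gw\cup\Gsh$. Then $\phi\in C^0(\overline\Omega)\cap C^1(\overline\Omega\setminus\{\MC\})\cap C^3(\Omega')$, the law \eqref{bern} defines a positive density on $\overline\Omega\setminus\{\MC\}$, and \eqref{eq} holds in $\Omega$.
\item[Subsonic condition.] $|U|<c$ on $\Omega'$.
\item[Conditions on the sonic arcs.] $\phi=\phi_2^\pm$ and $V=V_2^\pm$ on $\Gso^\pm$.
\item[Conditions on the shock.] \eqref{RH} holds and $\rho>\rho_1$ on $\Gsh$.
\item[Slip condition.] $V\cdot N_\pm=0$ on $\Gw^\pm$.
\end{description}
\end{definition}

This class contains that of \cite[Definition 1]{Hu}. There it is assumed in addition that $\phi$ is Lipschitz up to $\MC$, that $\rho>\rho_1$ in all of $\overline\Omega$, and that $\Gsh$ is nowhere tangent to $V_1$.

\begin{theorem}[Main Theorem]\label{thm:main}
Assume \eqref{pressure}, and let the incident shock be arbitrary. If $0<\sigma<\pi/2$ and $0<\delta<\pi/2-\sigma$, then there is no regular solution.
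\end{theorem}

\begin{theorem}\label{thm:unique}
Assume \eqref{pressure}, and let $0<\sigma<\pi/2$ and $\delta=0$. Then there is at most one regular solution. It is even in $\eta$, and its State {\rm(II)} is the one of least density.
\end{theorem}

Combining these with the existence theorem quoted in Section \ref{sec:sym}, we get a classification.

\begin{corollary}
Let $p=\kappa\rho^\gamma$ with $\gamma>1$, and let $\theta_+>\theta_{\rm c}$. A regular solution exists if and only if $\delta=0$, and it is then the solution of Chen and Feldman.
\end{corollary}

\begin{remark}
The restrictions on the angles in Theorem \ref{thm:main} say only that the wedge has a convex corner, is not symmetric, and has both faces turned towards the flow. The theorem does not describe the flow that actually occurs. Shocks attached to the corner are outside Definition \ref{def:reg}, as they are in \cite{Hu}. By \eqref{lax} they cannot occur when $u_1\le c_1$.
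\end{remark}

\subsection{Structure of the Paper}

Hu compares $\phi$ with its reflection in the axis of the wedge. That reflection changes State (I), and the resulting errors are controlled only for small $\sigma$. We reflect in the $\xi$-axis instead. Then State (I) is preserved exactly, and the error made on the wedge has a sign.

Section \ref{sec:fund} contains estimates valid for all angles. The velocity vanishes at the corner, it takes its values in $W$, and it satisfies the inequality $M(h)\le m$. The case $\delta\ge\sigma$ is settled along the way. The quantities studied in Sections \ref{sec:dir}, \ref{sec:monot} and \ref{sec:hug} are variants of those used for small $\sigma$ in \cite[Sections 2.3--2.5]{Hu}. Smallness is replaced by a degree argument and by \eqref{Mprime}.

Section \ref{sec:states} treats the supersonic regions, where no maximum principle is available. The comparison of two shocks with the same normal, used there and in Section \ref{sec:monot}, goes back to Elling and Liu \cite{EL}; see also \cite{Estrong}.

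Section \ref{sec:int} proves that $\phi(\xi,\eta)\ge\phi(\xi,-\eta)$ for $\eta>0$, and then both theorems. It uses the integral method of Chen and Feldman \cite{CFcomp}, which was applied across shocks in \cite{Hu}. The Appendix contains a lemma on linear inequalities near a corner.

Throughout, $r=|z|$, $B_r$ is the disc of radius $r$ about $\MC$, and $a^\perp$ is the vector $a$ rotated counterclockwise by $\pi/2$. A tilde denotes reflection in the $\xi$-axis. Thus $\tphi(\xi,\eta)=\phi(\xi,-\eta)$ is a solution for the wedge $\tilde W$, with density $\tilde\rho$, sound speed $\tilde c$ and pseudo-velocity $\tilde U=\nabla\tphi-z$. Constants may depend on the solution.

\section{Fundamental Estimates for Regular Solutions}\label{sec:fund}

In this section $\phi$ is a regular solution, with $\delta\ge0$.

\subsection{Maximum Principle and Degree for the Velocity}

Let $\MD=-\det D^2\phi$. At a point of $\Omega'$, take an orthonormal frame in which $U=(|U|,0)$, and let $\mu=1-|U|^2/c^2\in(0,1]$. Then $\phi_{22}=-\mu\phi_{11}$ and $\MD=\phi_{12}^2+\mu\phi_{11}^2$. Therefore
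\begin{equation}\label{det}
|D^2\phi|^2\le\frac{2\MD}{\mu},\qquad |D^2\phi\,U^\perp|^2\le|U|^2\MD .
\end{equation}
In particular, $D^2\phi$ either vanishes or has negative determinant. On $\Gw^\pm$ the slip condition gives, with $T=T_\pm$ and $N=N_\pm$,
\begin{equation}\label{wall}
U\cdot N=0,\qquad \phi_{TN}=0,\qquad \phi_{NN}=-\mu\phi_{TT}.
\end{equation}
The normal $n$ of $\Gsh$ is a $C^1$ function of arclength, so $\Gsh$ is a $C^2$ curve.

\begin{lemma}\label{lem:mp}
Let $F$ be $C^2$ near $z_0\in\Omega'$, and suppose $\nabla F=D^2\phi\,b$ for a $C^1$ vector field $b$ with $b(z_0)\neq0$. Suppose that $F$ has a local extremum at $z_0$ and is not constant near $z_0$. Then $z_0\in\partial\Omega$, and $\nabla F(z_0)$ is a nonzero normal vector. If $z_0\in\Gw^\pm$, then $b(z_0)\cdot T_\pm=0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq}, we get
\[
a_{ij}F_{ij}=-b_k(\partial_ka_{ij})\phi_{ij}+a_{ij}\phi_{ik}\partial_jb_k .
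\]
Also $\MD\le|D^2\phi|\,|D^2\phi\,b|/|b|$, so \eqref{det} gives $|D^2\phi|\le C|\nabla F|$ near $z_0$. Hence $|a_{ij}F_{ij}|\le C|\nabla F|$, and the strong maximum principle and the Hopf lemma apply.

On the wedge, $0=F_T=(b\cdot T)\phi_{TT}$ at $z_0$. If $b\cdot T\ne0$, then $D^2\phi=0$ by \eqref{wall}, which contradicts $\nabla F\neq0$.
\end{proof}

We use the lemma at global extrema. If $F$ is constant near such a point, then it is constant everywhere, by connectedness.

\begin{lemma}\label{lem:deg}
Let $D\subset\Omega$ be a Jordan domain with $V$ continuous on $\overline D$, and let $a\notin V(\partial D)$. The winding number of $V|_{\partial D}$ about $a$ is nonpositive, and it is negative if $a\in V(D)$.
\end{lemma}

\begin{proof}
For every regular value $a'$ near $a$, the winding number equals $-\#\big(D\cap V^{-1}(a')\big)$. Such values are dense, by Sard's theorem. If $a\in V(D)$, take a boundary point of the compact set $D\cap V^{-1}(a)$. Arbitrarily near it there are points where $D^2\phi\ne0$, and there $V$ is a local diffeomorphism. So $V$ attains regular values arbitrarily near $a$.
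\end{proof}

\subsection{The Velocity at the Corner of the Wedge}

For equations that are uniformly elliptic near the corner, the next lemma is proved in \cite{CFHX}. We do not assume uniform ellipticity, so we give a different argument.

\begin{lemma}\label{lem:corner}
$V(z)\to0$ as $z\to\MC$. Hence $\phi\in C^1(\overline\Omega)$ and $V(\MC)=0$.
\end{lemma}

\begin{proof}
Choose $r_0$ so that $\Omega\cap B_{2r_0}=B_{2r_0}\setminus W$ and $\Gso\cap B_{2r_0}=\emptyset$. By \eqref{bern}, $\rho$ is bounded above. So $c$, $U$ and $V$ are bounded.

Let $Y=(\Delta\phi)U-D^2\phi\,U$, which is the cofactor matrix of $D^2\phi$ applied to $U$. The cofactor matrix is divergence free and $DU=D^2\phi-I$, so
\[
\dv(Y+V)=-2\MD .
\]
We have $|Y|=|D^2\phi\,U^\perp|\le C\sqrt{\MD}$ by \eqref{det}, and $(Y+V)\cdot N_\pm=0$ on $\Gw^\pm$ by \eqref{wall}. For $\zeta\in C_c^\infty(B_{2r_0}\setminus\{\MC\})$ with $0\le\zeta\le1$, this gives
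\[
\int_\Omega\zeta^2\MD=\int_\Omega\zeta\nabla\zeta\cdot(Y+V)\le\frac12\int_\Omega\zeta^2\MD+C\int\big(|\nabla\zeta|^2+|\nabla\zeta|\big).
\]
Take $\zeta=1$ on $B_{r_0}\setminus B_{2\varepsilon}$, with $\zeta=0$ on $B_\varepsilon$ and $|\nabla\zeta|\le C/\varepsilon$ in $B_{2\varepsilon}$. The last integral stays bounded as $\varepsilon\to0$, so $\MD\in L^1(\Omega\cap B_{r_0})$. Hence there are radii $r_k\downarrow0$ such that the arcs $I_k=\overline\Omega\cap\partial B_{r_k}$ satisfy
\begin{equation}\label{arcs}
\Big(\int_{I_k}\sqrt{\MD}\,ds\Big)^2\le2\pi r_k\int_{I_k}\MD\,ds\longrightarrow0 .
\end{equation}

Where $U\neq0$, \eqref{det} gives $|\nabla\arg U|\le(\sqrt{\MD}+1)/|U|$. The vector $U$ is parallel to $T_+$ at one end of $I_k$ and to $T_-$ at the other, and these two directions are not parallel. So \eqref{arcs} forces $\min_{I_k}|U|\to0$.

As $z\to\MC$, the sum $h(\rho)+|U|^2/2$ tends to $h_*=h_0-\phi(\MC)$. If $h_*=\inf_{\rho>0}h(\rho)$, then $U\to0$ and we are done. Otherwise there is $\varepsilon_0>0$ such that, near $\MC$, $|U|\le\varepsilon_0$ implies $\mu\ge1/2$, and hence $|D^2\phi|\le2\sqrt{\MD}$. By \eqref{arcs}, the oscillation of $\min\{|U|,\varepsilon_0\}$ on $I_k$ tends to zero. Thus $\max_{I_k}|V|\to0$.

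Finally, let $b$ be a constant vector with $b\cdot T_\pm\ne0$. By Lemma \ref{lem:mp}, the extrema of $V\cdot b$ in the region between $I_k$ and $I_{k+1}$ are attained on these two arcs. Two independent choices of $b$ finish the proof.
\end{proof}

\subsection{Comparison with State (I)}

\begin{lemma}\label{lem:phi1}
We have $\phi<\phi_1$ in $\overline\Omega\setminus\overline{\Gsh}$, and the vector $n$ of \eqref{mnw} is the outer normal of $\Omega$ along $\overline{\Gsh}$. The density is continuous and positive on $\overline\Omega$, and $|D^2\phi|\le C/r$ near $\MC$.
\end{lemma}

\begin{proof}
The function $\phi_1-\phi$ is a nonconstant solution of the linear equation \eqref{eq}. It vanishes on $\overline{\Gsh}$ and is positive on $\Gso\setminus\{J^\pm\}$. On $\Gw^\pm$ and at $\MC$, its derivative in the inward direction $-N_\pm$ is $-V_1\cdot N_\pm<0$. So its minimum is attained only on $\overline{\Gsh}$. This proves the first two statements.

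Now $h_0-\phi(\MC)>h_0-\phi_1(\MC)>h_1$. Thus $\rho$ has a positive limit at $\MC$, and \eqref{eq} is uniformly elliptic near $\MC$. The functions $(\phi(rx)-\phi(\MC))/r$ are bounded in $C^1$ on $\{1/2<|x|<2\}\setminus W$. By \eqref{wall}, their even reflections across a face are $C^2$ solutions of the rescaled equation. The interior $C^{1,\alpha}$ estimate in two variables, followed by the Schauder estimate \cite[Theorems 12.4 and 6.2]{GT}, bounds their second derivatives on $|x|=1$.
\end{proof}

We parametrize $\Gsh$ by arclength $s$, from $J^+$ to $J^-$. Then $\Omega$ lies on the left, and the tangent is $\tau=n^\perp$. Let $\varkappa$ be the curvature, so that $n_s=\varkappa\tau$ and $w_s=\varkappa\,(z-V_1)\cdot\tau$. Differentiating $V=V_1+mn$ and using \eqref{mono}, we obtain
\begin{equation}\label{curv}
D^2\phi\,\tau=\varkappa\Big(m\tau+\frac{dm}{dw}\big((z-V_1)\cdot\tau\big)n\Big)\qquad\text{on }\Gsh .
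\end{equation}

\subsection{Direction of the Velocity Jump}\label{sec:dir}

\begin{lemma}\label{lem:beta}
We have $V\ne V_1$ on $\overline\Omega$. Write $V-V_1=m\,\ee(\beta)$, with $m>0$, $\beta$ continuous on $\overline\Omega$ and $\beta(\MC)=\pi$. Then $\beta=\beta_\pm$ on $\Gso^\pm$, and
\begin{equation}\label{range}
\min\{\beta_+,\beta_-\}<\beta<\max\{\pi,\beta_-\}\qquad\text{on }\Omega'.
\end{equation}
\end{lemma}

\begin{proof}
We follow the argument of $V-V_1$ counterclockwise around $\partial\Omega$, starting from the value $\pi$ at $\MC$. On each face, $(V-V_1)\cdot N_\pm<0$. So along $\Gw^+$ the argument stays in $(\theta_+,\theta_++\pi)$ and ends at $\beta_+$. Along $\Gw^-$ it changes by $\pi-\beta_-$, for the same reason. It is constant on the sonic arcs. Along $\Gsh$ it changes by the total turning $\Theta$ of the outer normal.

We compute $\Theta$ from the theorem of turning tangents. From $\Gw^+$ to $\Gsh$ the outer normal turns by $\beta_+-\theta_++\pi/2$. In the supersonic case this is the sum of $\pi/2$ at $A^+$, $\vartheta_+-\theta_+$ along the arc, and $\beta_+-\vartheta_+$ at $J^+$. In the other case it is the exterior angle at $P^+$. In the same way, from $\Gsh$ to $\Gw^-$ the normal turns by $(2\pi-\beta_-)-\theta_-+\pi/2$. At $\MC$ it turns by $\theta_++\theta_--\pi$. The total is $2\pi$, so $\Theta=\beta_--\beta_+$.

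Hence $V|_{\partial\Omega}$ has winding number zero about $V_1$, and $V\neq V_1$ on $\overline\Omega$ by Lemma \ref{lem:deg}. The function $\beta$ is therefore well defined. It equals $\beta_\pm$ on $\Gso^\pm$, and it is not constant because $\beta_+<\pi$.

We have $\nabla\beta=D^2\phi\,b$ with $b=(V-V_1)^\perp/m^2$, and $b\cdot T_\pm\neq0$ on $\Gw^\pm$. By Lemma \ref{lem:mp}, $\beta$ attains no global extremum in $\Omega\cup\Gw$. At an extremum on $\Gsh$ we would have $\varkappa=\beta_s=0$. Then $D^2\phi=0$ by \eqref{curv} and \eqref{det}, so $\nabla\beta=0$, contrary to Lemma \ref{lem:mp}. So the extrema are attained only on $\Gso\cup\{\MC\}$.
\end{proof}

This already decides one case of Theorem \ref{thm:main}. Here the flow would have to turn around the corner, as in \cite{CFHX}.

\begin{proposition}\label{prop:obtuse}
There is no regular solution if $\delta\ge\sigma$.
\end{proposition}

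\begin{proof}
In this case $\beta_-\le\pi$, so $0<\beta<\pi$ and $v=m\sin\beta>0$ on $\Omega'$. Thus $V$ is a positive multiple of $\ee(\theta_+)$ on $\Gw^+$, and a positive multiple of $-T_-=\ee(\pi-\theta_-)$ on $\Gw^-$. Note that $\theta_+<\pi-\theta_-$.

Let $D=\Omega\cap B_r$ with $r$ small. The curve $V|_{\partial D}$ leaves the origin along the ray of angle $\theta_+$. It then moves in the open upper half-plane to the ray of angle $\pi-\theta_-$, and returns to the origin along that ray. So it winds $+1$ times about every sufficiently small vector between the two rays. This contradicts Lemma \ref{lem:deg}.
\end{proof}

\emph{From now on $0\le\delta<\sigma$.} Then $\theta_\pm<\pi/2$, $q_\pm>0$ and $0<\beta_+<\pi<\beta_-<2\pi$.

\subsection{Monotonicity of the Potential Function}\label{sec:monot}

\begin{lemma}\label{lem:cone}
We have $V\in W$ on $\overline\Omega$ and $V\in W^\circ$ in $\Omega$. On $\Gw^\pm$ we have $\phi_{NN}<0<\phi_{TT}$.
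\end{lemma}

\begin{proof}
We treat $F=V\cdot N_+$; the argument for $V\cdot N_-$ is its mirror image. The function $F$ vanishes on $\{\MC\}\cup\Gw^+\cup\Gso^+$ and is positive on $\Gso^-$. Suppose that its minimum is negative. By Lemma \ref{lem:mp}, it is attained at a point $z(s_*)\in\Gsh$, where
\[
D^2\phi\,N_+=\nabla F=\lambda n\qquad\text{with }\lambda<0 .
\]
Since $F=V_1\cdot N_++m\,n\cdot N_+<0$, we have $n\cdot N_+<0$ at this point. So $\tau$ and $N_+$ form a basis. In this basis the quadratic form $D^2\phi$ is diagonal, and its entry $N_+\cdot D^2\phi\,N_+$ is positive. The determinant is negative, so $\phi_{\tau\tau}<0$. By \eqref{curv}, $\beta_s(s_*)=\varkappa<0$.

Let $\beta_*=\beta(s_*)$, which lies in $(\beta_+,\beta_-)$, and let $g(s)=(z(s)-V_1)\cdot\ee(\beta_*)$. Then
\[
g'(s)=\sin(\beta_*-\beta(s)).
\]
If $\beta_*\le\pi$, let $s_1$ be the first parameter after $s_*$ at which $\beta=\beta_*$. It exists because $\beta$ first decreases and ends at $\beta_->\beta_*$. On $(s_*,s_1)$ we have $0<\beta_*-\beta<\pi$, so $g'>0$. If $\beta_*>\pi$, let $s_1$ be the last parameter before $s_*$ at which $\beta=\beta_*$. On $(s_1,s_*)$ we have $0<\beta-\beta_*<\pi$, so $g'<0$.

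In both cases the shock has the same normal at $s_1$ as at $s_*$, and $w(s_1)=g(s_1)>g(s_*)=w(s_*)$. By \eqref{mono}, $m(s_1)>m(s_*)$. Hence $F$ is smaller at $z(s_1)$ than at $z(s_*)$, a contradiction.

Thus $F\ge0$. Lemma \ref{lem:mp} now gives $F>0$ in $\Omega$, and $\phi_{NN}=F_N<0$ on $\Gw^+$. The sign of $\phi_{TT}$ follows from \eqref{wall}.
\end{proof}

\subsection{The Hugoniot Inequality}\label{sec:hug}

The next inequality is equivalent to the inequality $G\ge0$ of \cite[Section 2.5]{Hu}, proved there for small $\sigma$. We work with the quotient $M/m$, because it satisfies the hypothesis of Lemma \ref{lem:mp} at all angles.

\begin{lemma}\label{lem:hug}
At every point of $\overline\Omega$ where $\rho>\rho_1$, we have $M(h)\le m=|V-V_1|$.
\end{lemma}

\begin{proof}
Extend $M$ by zero for $h\le h_1$. Then $M/m$ is continuous on $\overline\Omega$, and it equals $1$ on $\Gsh\cup\Gso$. Suppose that its maximum exceeds $1$.

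On the set $\{\rho>\rho_1\}$ let $F=\log(M/m)$. Since $\nabla h=-D^2\phi\,U$,
\[
\nabla F=D^2\phi\,b,\qquad b=-\frac{M'}{M}U-\frac{V-V_1}{m^2}.
\]
Subtracting the Bernoulli laws for $\phi$ and $\phi_1$ gives
\[
h-h_1=(\phi_1-\phi)-U\cdot(V-V_1)+\tfrac12m^2>-U\cdot(V-V_1).
\]
By \eqref{Mprime},
\[
b\cdot(V-V_1)<(h-h_1)\frac{M'}{M}-1<0 .
\]
So $b$ never vanishes, and by Lemma \ref{lem:mp} the maximum is not attained in $\Omega$.

On $\Gw^\pm$ we have $b\cdot N=V_1\cdot N/m^2>0$. By Lemma \ref{lem:cone}, the outer normal derivative $F_N=(b\cdot N)\phi_{NN}$ is negative, so the maximum is not attained there.

If it were attained at $\MC$, then $b(\MC)=V_1/u_1^2$. Hence $F_T=(b\cdot T_+)\phi_{TT}>0$ on $\Gw^+$ near $\MC$, so $F$ would increase along the face. This is a contradiction.
\end{proof}

\section{Comparison with Uniform States}\label{sec:states}

\subsection{The Extended Solution}

Let $\Omega^*$ be the interior of $\overline\Omega\cup\overline{\Delta^+}\cup\overline{\Delta^-}$. It is bounded by the segments $\MC P^\pm$ and by the whole reflected shock
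\[
\Gamma^*=[P^+,J^+]\cup\Gsh\cup[J^-,P^-].
\]
This is a $C^1$ curve with outer normal $n$. We extend $\phi$ by $\phi_2^\pm$ in $\overline{\Delta^\pm}$, and by $\phi_1$ in the rest of $\R^2\setminus W^\circ$. State (0) plays no further role. The extension is Lipschitz, and it is $C^1$ on $\overline{\Omega^*}$. We have $\phi\le\phi_1$, with strict inequality exactly on $\overline{\Omega^*}\setminus\Gamma^*$. Also $V\in W$ on $\overline{\Omega^*}$.

Applying the divergence theorem in each region, and using the boundary conditions, we get
\begin{equation}\label{weak}
\int_{\R^2\setminus W}\big(\rho U\cdot\nabla\zeta-2\rho\zeta\big)=0 .
\end{equation}
This holds for every Lipschitz function $\zeta$ of bounded support that vanishes on the faces beyond $P^+$ and $P^-$.

\subsection{Position of the Reflected Shock}

\begin{lemma}\label{lem:line}
Let $\phi_*$ be a uniform state with density $\rho_*>\rho_1$ that satisfies \eqref{RH} along the line $\{\phi_*=\phi_1\}$. If its velocity $V_*$ is not in $W^\circ$ and $\phi_*(P^\pm)\le0$, then $\phi_*\le\phi_1$ on $\overline{\Omega^*}$.
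\end{lemma}

\begin{proof}
We have $\phi_*-\phi_1=m_*\big((z-V_1)\cdot n_*-w_*\big)$. Since $\Omega^*$ has a reflex angle at $\MC$, the maximum of this affine function over $\overline{\Omega^*}$ is attained on $\Gamma^*$. If it is attained at $P^\pm$, we are done, because $\phi_1(P^\pm)=0$.

At any other maximum point $n=n_*$, so $V_1+mn_*\in W$. Since $V_1\in W^\circ$ and $V_1+m_*n_*\notin W^\circ$, the convexity of $W$ gives $m\le m_*$. By \eqref{mono}, $w\le w_*$, so the maximum is nonpositive.
\end{proof}

\emph{In the rest of this section $0<\delta<\sigma$}, so that $\theta_+<\theta_-<\pi/2$. Let
\begin{equation}\label{L}
L=\max\{\phi_2^-,\tphi_2^-\}=q_-\Big(\xi\cos\theta_-+|\eta|\sin\theta_--\frac{X}{\cos\theta_-}\Big).
\end{equation}
Thus $L=\phi_2^-$ for $\eta\le0$, and $L=\tphi_2^-$ for $\eta\ge0$. Neither of the velocities $q_-\ee(\pm\theta_-)$ lies in $W^\circ$. Since $P^\pm=(X,\pm X\tan\theta_\pm)$, we have $L(P^-)=0$ and $L(P^+)<0$. Lemma \ref{lem:line} gives
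\begin{equation}\label{Lphi1}
L\le\phi_1\qquad\text{on }\overline{\Omega^*}.
\end{equation}

\subsection{Comparison with the State on the Lower Face}

\begin{lemma}\label{lem:L}
$\phi\ge L$ on $\overline{\Omega^*}$.
\end{lemma}

\begin{proof}
The inequality holds on $\Gamma^*$ by \eqref{Lphi1}, and it is an equality on $\overline{\Delta^-}$. We show that $\phi-L$ attains its minimum at no other point.

At a minimum point in $\Omega$, one of the functions $\phi-\phi_2^-$ and $\phi-\tphi_2^-$ has a minimum too. Then $V\notin W^\circ$, contrary to Lemma \ref{lem:cone}.

Along $\Gw^-$, the function $V\cdot T_-$ increases strictly to $q_-$. So $\phi-L$ decreases strictly along the segment from $\MC$ to $A^-$.

On $(\Gw^+\cup\overline{\Delta^+})\setminus\Gamma^*$ we have $V\cdot N_+=0$, and the direction $-N_+$ points into $\Omega^*$. The derivative of $\phi-L$ in that direction is $-q_-\sin(\theta_--\theta_+)<0$.
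\end{proof}

\subsection{The Supersonic Region on the Upper Face}

Define the sector
\[
\Sigma=\{r\ee(\vartheta):r>0,\ \theta_-<\vartheta<\pi\}=\{\eta>0,\ z\cdot\nu<0\},\qquad \nu=\ee(\theta_--\tfrac\pi2).
\]
It is the part of the upper half-plane where both $\phi$ and $\tphi$ are defined. Its side $R=\{r\ee(\theta_-):r>0\}$ is the upper face of $\tilde W$, and $\nu$ is the outer normal there. Since $T_+\cdot\nu=\sin(\theta_--\theta_+)$ and $T_-\cdot\nu=\sin2\theta_-$,
\begin{equation}\label{nu}
a\cdot\nu>0\qquad\text{for all }a\in W\setminus\{0\}.
\end{equation}

We must compare $\tphi$ with $\phi$ in $\Delta^+$, so suppose that the upper reflection is supersonic. The first step is to show that a shock with subsonic downstream state cannot cross the segment $P^+J^+$ inwards. This is close in spirit to the envelope argument of \cite{EL}.

\begin{lemma}\label{lem:noenter}
The curve $\tGsh$ does not meet $\Delta^+$.
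\end{lemma}

\begin{proof}
The segment from $V_1=V_2^+-m_+\ee(\beta_+)$ to $J^+=V_2^++c_2^+\ee(\vartheta_+)$ crosses the line of the upper face at a point
\[
E=tV_1+(1-t)J^+=V_2^++\lambda T_+,\qquad 0<t<1 .
\]
Taking components orthogonal to $\ee(\beta_+)$ gives
\[
\lambda\sin(\beta_+-\theta_+)=(1-t)c_2^+\sin(\beta_+-\vartheta_+).
\]
Since $0<\beta_+-\vartheta_+<\beta_+-\theta_+<\pi/2$, we get $0<\lambda<c_2^+$. So $E$ lies between $V_2^+$ and $A^+$, and $\Delta^+$ is contained in the open triangle $\MT$ with vertices $E,P^+,J^+$.

By \eqref{Lphi1}, the convex function $L-\phi_1$ is nonpositive at these vertices, and it is negative at $P^+$. So it is negative in $\MT$. It vanishes at $\tilde J^-$, and therefore $\tilde J^-\notin\MT$.

Let $\chi\in(0,2\pi)$ be the polar angle of $z-V_1$. It is smooth outside the ray $\{\xi\ge u_1,\ \eta=0\}$, and this ray lies in the interior of $\tilde W$. The side $EJ^+$ has $\chi=\chi(J^+)$, and $\chi<\chi(J^+)<\beta_+$ on the rest of $\overline\MT$.

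Orient $\tGsh$ from $\tilde J^-$ to $\tilde J^+$. Then $\tilde\Omega$ lies on its left, and the tangent is $\tilde\tau=\tilde n^\perp$, where $\tilde n$ is the outer normal. Along this curve
\[
\frac{d\chi}{ds}=\frac{\tilde w}{|z-V_1|^2}>0 .
\]

Suppose that the curve contains a point of $\MT$, and let $z_0$ be the last earlier point of the curve on $\partial\MT$. Then $\chi(z_0)<\chi(J^+)$, so $z_0$ is not on the side $EJ^+$. It is not on the side $EP^+$, which lies in the interior of $\tilde W$. So $z_0$ lies in the open segment $P^+J^+$, and $\tilde\tau\cdot n_+\le0$ there.

At $z_0$ write $\tilde n=\ee(\tilde\beta)$ with $|\tilde\beta-\chi|<\pi/2$. We have
\[
\tilde w=|z_0-V_1|\cos(\tilde\beta-\chi),\qquad w_+=|z_0-V_1|\cos(\beta_+-\chi),\qquad 0<\beta_+-\chi<\tfrac\pi2 .
\]
The inequality $\sin(\beta_+-\tilde\beta)=\tilde\tau\cdot n_+\le0$ now gives $\tilde\beta\ge\beta_+$. Hence $\tilde w\le w_+$, and $\tilde\rho\le\rho_2^+$ by \eqref{mono}. Since $\tphi=\phi_1=\phi_2^+$ at $z_0$, the Bernoulli law yields
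\[
|\tilde U|\ge|z_0-V_2^+|>c_2^+\ge\tilde c .
\]
This contradicts the subsonic condition for $\tphi$.
\end{proof}

\begin{lemma}\label{lem:ray}
$\tphi\le\phi$ in $\Delta^+\cap\tilde\Omega$.
\end{lemma}

\begin{proof}
Suppose that $\tphi>\phi$ at some $z_0\in\Delta^+\cap\tilde\Omega$. Then $z_0\in\Sigma$. Move from $z_0$ along the ray pointing away from $V_2^+$; its direction is $-U/|U|$. By \eqref{nu}, the ray stays in $\Sigma$. It stays in $\Delta^+$ until it reaches the segment $P^+J^+$, where $\tphi\le\phi_1=\phi$. So there is a first point $z_1$ on the ray at which $\tphi=\phi$.

Before $z_1$ the ray cannot leave $\tilde\Omega$. Indeed, $\partial\tilde\Omega\cap\Sigma$ is contained in $\tGsh\cup\tGso^-$. The first curve is excluded by Lemma \ref{lem:noenter}. On the second, $\tphi=L\le\phi$ by Lemma \ref{lem:L}.

Taking limits along the ray, we have at $z_1$
\[
\tilde\varphi=\varphi,\qquad |\tilde U|\le\tilde c,\qquad |U|>c .
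\]
This implies $|\tilde U|<|U|$; otherwise \eqref{bern} would give $\tilde c\le c<|U|\le|\tilde U|$. So the derivative of $\tphi-\phi$ along the ray, from the side of $z_0$, is
\[
|U|-\frac{\tilde U\cdot U}{|U|}>0 .
\]
This is impossible at the first zero of a function that was positive.
\end{proof}

\section{Integral Comparison}\label{sec:int}

\subsection{Positivity of the Integrand}

For two states at the same point, both satisfying \eqref{bern}, define
\[
Q(\phi,\hat\phi)=(\rho U-\hat\rho\hat U)\cdot(U-\hat U)-(\rho-\hat\rho)(\phi-\hat\phi).
\]
This expression is symmetric in the two states. Its positivity for two subsonic states of a polytropic gas is the basis of \cite{CFcomp}. We need it in slightly greater generality.

\begin{lemma}\label{lem:Q}
\textup{(a)} If $\hat\rho\le\rho$, $|\hat U|\le\hat c$ and $\phi\ne\hat\phi$, then $Q(\phi,\hat\phi)>0$.

\textup{(b)} If $\phi$ is a regular solution with $0\le\delta<\sigma$, then $Q(\phi,\phi_1)>0$ in $\Omega^*$.
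\end{lemma}

\begin{proof}
Let $\ell=|U-\hat U|$. By \eqref{bern}, $Q$ can be written in two ways:
\begin{align}
Q&=\frac{\rho+\hat\rho}{2}\ell^2+(\rho-\hat\rho)\big(|U|^2-|\hat U|^2\big)+(\rho-\hat\rho)(h-\hat h),\label{Q1}\\
Q&=\frac{\rho+\hat\rho}{2}\ell^2-(\rho-\hat\rho)(h-\hat h)+2(\rho-\hat\rho)(\hat\phi-\phi).\label{Q2}
\end{align}

(a) If $\rho=\hat\rho$, then $U\ne\hat U$ by \eqref{bern}, and $Q=\rho\ell^2>0$. If $\rho>\hat\rho$, we use
\[
|U|^2-|\hat U|^2\ge-2\hat c\,\ell,\qquad h-\hat h\ge\hat c^2\log\frac{\rho}{\hat\rho}>2\hat c^2\,\frac{\rho-\hat\rho}{\rho+\hat\rho}.
\]
Then \eqref{Q1} gives
\[
Q>\frac{\rho+\hat\rho}{2}\Big(\ell-2\hat c\,\frac{\rho-\hat\rho}{\rho+\hat\rho}\Big)^2\ge0 .
\]

(b) A point of $\Omega^*$ with $\rho\le\rho_1$ lies in $\Omega$, and (a) applies with the roles of the states exchanged. Where $\rho>\rho_1$, \eqref{Q2} reads
\[
Q=\frac{\rho+\rho_1}{2}\big(m^2-M^2\big)+2(\rho-\rho_1)(\phi_1-\phi).
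\]
This is positive by Lemma \ref{lem:hug}, since $m=M$ in $\Delta^\pm$ and $\phi<\phi_1$ in $\Omega^*$.
\end{proof}

\subsection{The Anti-Symmetric Estimate}

\begin{proposition}\label{prop:anti}
If $\phi$ is a regular solution and $0<\delta<\sigma$, then $\phi\ge\tphi$ in $\Sigma$.
\end{proposition}

\begin{proof}
Let $k=\max\{\tphi-\phi,0\}$ on $\overline\Sigma$. It is Lipschitz and vanishes on the $\xi$-axis. Since $\tphi\le\phi_1$, the set $\{k>0\}$ lies in $\Omega^*$. On $R$ beyond $\tilde P^-$ we have $L>\phi_1$, so $k=0$ there by \eqref{Lphi1}. Extend $k^2$ by zero to the lower half-plane and use it in \eqref{weak} for $\tphi$. This gives
\begin{equation}\label{int1}
\int_\Sigma\big(\tilde\rho\tilde U\cdot\nabla(k^2)-2\tilde\rho k^2\big)=0 .
\end{equation}

In $\Omega^*$ the field $\rho U$ is continuous, and its distributional divergence is $-2\rho$. For $\varepsilon>0$, the support of $\max\{k-\varepsilon,0\}$ is a compact subset of $\Omega^*$. Apply the divergence theorem in $\Sigma$ with the square of this function, and let $\varepsilon\to0$. Since $z\cdot\nu=0$ on $R$, we obtain
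\begin{equation}\label{int2}
\int_\Sigma\big(\rho U\cdot\nabla(k^2)-2\rho k^2\big)=\int_Rk^2\rho\,V\cdot\nu\,ds\ge0 .
\end{equation}
The sign comes from Lemma \ref{lem:cone} and \eqref{nu}. Subtracting \eqref{int2} from \eqref{int1},
\begin{equation}\label{int3}
\int_\Sigma k\,Q(\phi,\tphi)\le0 .
\end{equation}

We claim that $Q(\phi,\tphi)>0$ almost everywhere on $\{k>0\}$. Almost every point of this set lies in $\Omega$ or in $\Delta^+$. For the function $\tphi$ there are three possibilities.
\begin{itemize}
\item The point lies in the region of State (I). Then $Q>0$ by Lemma \ref{lem:Q}(b).
\item The point lies in $\tilde\Delta^-$. Then $\tphi=L\le\phi$ by Lemma \ref{lem:L}, so this does not occur.
\item The point lies in $\tilde\Omega$. By Lemma \ref{lem:ray} it is not in $\Delta^+$. So both states are subsonic, and $Q>0$ by Lemma \ref{lem:Q}(a).
\end{itemize}
The claim follows, and \eqref{int3} gives $k=0$.
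\end{proof}

\subsection{Contradiction at the Corner}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:obtuse} we may assume $0<\delta<\sigma$. Suppose that $\phi$ is a regular solution, and let $d=\phi-\tphi$ in $\Sigma\cap B_{r_0}$, with $r_0$ small. Then $d\ge0$ by Proposition \ref{prop:anti}, and $d=0$ on the $\xi$-axis. On $R$, the slip condition for $\tphi$, Lemma \ref{lem:cone} and \eqref{nu} give
\[
d_\nu=V\cdot\nu>0 .
\]

Let $\hat a_{ij}=\tilde c^2\delta_{ij}-\tilde U_i\tilde U_j$ be the coefficients of the equation for $\tphi$. Near $\MC$, $c^2$ is a smooth function of $\varphi+|U|^2/2$. Hence
\[
|a_{ij}-\hat a_{ij}|\le C\big(d+(|U|+|\tilde U|)|\nabla d|\big).
\]
By Lemmas \ref{lem:corner} and \ref{lem:phi1}, $U$ and $\tilde U$ tend to zero at $\MC$, and $|D^2\tphi|\le C/r$. Therefore
\[
a_{ij}d_{ij}=(\hat a_{ij}-a_{ij})\tphi_{ij}\le\frac{\varepsilon(r)}{r}|\nabla d|+\frac Cr\,d,\qquad \varepsilon(r)\to0\ \text{ as }r\to0 .
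\]
Lemma \ref{lem:barrier}, with $\theta=\theta_-$, gives $d(0,\eta)\ge\lambda\eta$ for small $\eta>0$ and some $\lambda>0$. But $d(\MC)=0$ and $\nabla d\to0$ at $\MC$, by Lemma \ref{lem:corner}. This contradiction proves the theorem.
\end{proof}

\subsection{Uniqueness in the Symmetric Case}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $\phi$ be a regular solution, and let $\phi_*$ be any State (II$_+$) for the same wedge. Its velocity lies on the upper face, so $\phi_*(P^-)<\phi_*(P^+)=0$. By Lemma \ref{lem:line}, $\phi_*-\phi_1$ attains its maximum over $\overline{\Omega^*}$ at $P^+$. The derivative along $\Gamma^*$ at $P^+$ is $m_*\sin(\beta_*-\beta_+)$, so $\beta_*\le\beta_+$.

Every State (II$_+$) satisfies $m\sin(\beta-\theta_+)=u_1\sin\theta_+$ with $0<\beta-\theta_+<\pi/2$. Hence $m_+\le m_*$ and $\rho_2^+\le\rho_*$, with equality only if the two states coincide. So $\phi_2^+$ is the unique State (II$_+$) of least density. The same holds on the lower face.

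Now let $\hat\phi$ be a second regular solution. It has the same States (II$_\pm$), and thus the same regions $\Delta^\pm$. The function $k=\max\{\hat\phi-\phi,0\}$ vanishes on $\overline{\Delta^\pm}$ and wherever $\phi=\phi_1$. So $k^2$ is admissible in \eqref{weak} for both solutions, and
\[
\int_{\R^2\setminus W}k\,Q(\phi,\hat\phi)=0 .
\]
Almost every point with $k>0$ lies in $\Omega$, and there $\hat\phi$ is either subsonic or equal to State (I). By Lemma \ref{lem:Q}, $Q>0$ at such points, so $\hat\phi\le\phi$. Exchanging the two solutions gives $\hat\phi=\phi$. The domains agree too, because $\Omega^*$ is determined by the set $\{\phi<\phi_1\}$. Taking $\hat\phi=\tphi$ shows that $\phi$ is even in $\eta$.
\end{proof}

\appendix
\section{A Lower Bound for Linear Inequalities with Singular Coefficients}

The following lemma plays the role of the singularity estimate in the appendix of \cite{Hu}. The sector is wider than a right angle, so a barrier homogeneous of degree one is available.

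\begin{lemma}\label{lem:barrier}
Let $0<\theta<\pi/2$ and $D=\{r\ee(\vartheta):0<r<r_0,\ \theta<\vartheta<\pi\}$. Let $(a_{ij})$ be bounded and uniformly elliptic in $D$. Suppose that $d\in C^0(\overline D)\cap C^2(\overline D\setminus\{0\})$ is nonnegative and satisfies
\[
a_{ij}d_{ij}\le\frac{\varepsilon(r)}{r}|\nabla d|+\frac Kr\,d\qquad\text{in }D,
\]
where $K>0$, and $\varepsilon(r)$ is bounded and tends to zero with $r$. Suppose that $d=0$ on $\vartheta=\pi$, and that the outer normal derivative $d_\nu$ is positive on $\vartheta=\theta$. Then $d(0,\eta)\ge\lambda\eta$ for some $\lambda>0$ and all small $\eta>0$.
\end{lemma}

\begin{proof}
Let $b=-\varepsilon(r)\nabla d/(r|\nabla d|)$ where $\nabla d\ne0$, and $b=0$ elsewhere. Put
\[
\mathcal Lf=a_{ij}f_{ij}+b\cdot\nabla f-\frac Krf .
\]
Then $\mathcal Ld\le0$. The condition $d_\nu>0$ shows that $d>0$ on the side $\vartheta=\theta$. By the strong maximum principle and the Hopf lemma, $d>0$ in $D$ and $d_\eta>0$ on the side $\vartheta=\pi$.

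Let $t=\pi-\vartheta$, fix $0<\alpha<(\cos\theta)/(2\pi)$, and define
\[
\omega=r(\sin t+\alpha t^2).
\]
Then $\omega=0$ on $\vartheta=\pi$, and $\omega_\nu=-\cos\theta+2\alpha(\pi-\theta)<0$ on $\vartheta=\theta$. Moreover $|\nabla\omega|\le C$, $0\le\omega\le Cr$, and
\[
D^2\omega=\frac{\alpha(2+t^2)}{r}\,\ee(\vartheta)^\perp\otimes\ee(\vartheta)^\perp .
\]
Hence $\mathcal L\omega>0$ in $D\cap B_{r_1}$ for some $r_1<r_0$.

By the first paragraph, there is $\lambda>0$ with $d\ge\lambda\omega$ on the arc $r=r_1$. The function $f=d-\lambda\omega$ vanishes on the side $\vartheta=\pi$ and at the origin. It cannot have a negative minimum in $D\cap B_{r_1}$, because $\mathcal Lf<0$. It cannot have one on the side $\vartheta=\theta$, because $f_\nu>0$. So $d\ge\lambda\omega$ in $D\cap B_{r_1}$. Finally, $\omega(0,\eta)\ge\eta$.
\end{proof}

\end{document}
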